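\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\FPD}{FPD}
\DeclareMathOperator{\FID}{FID}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\newcommand{\FF}{\mathbb F_p}
\newcommand{\NN}{\mathbb N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\zz}{\mathfrak z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bi}{\mathbf i}
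\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Finitistic dimensions of commutative coherent rings]{Arbitrary gaps between the finitistic dimensions of a commutative coherent ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $2\leq b\leq\infty$ we construct a commutative coherent local
ring with big finitistic projective dimension $1$ and big finitistic
injective dimension $b$. We then determine all pairs of values that
these two dimensions take on commutative rings. Every such pair that
violates Bass's inequality is attained by a coherent local ring. In the
opposite direction, every commutative coherent ring satisfies
$\FPD\leq2\FID+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative ring. We write
\[
 \FPD(A)=\sup\{\pd_A X:\pd_A X<\infty\},\qquad
 \FID(A)=\sup\{\id_A X:\id_A X<\infty\},
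\]
with no finiteness condition on the module $X$. The inequality
\begin{equation}\label{eq:bass}
 \FID(A)\leq\FPD(A)
\end{equation}
was proposed by Bass \cite[p.~487]{Bass1960}. He noted there that
\begin{equation}\label{eq:zero}
 \FPD(A)=0\quad\Longrightarrow\quad\FID(A)=0,
\end{equation}
and he later established \eqref{eq:bass} for Noetherian $A$
\cite[Corollary~5.5]{Bass1962}. In that case $\FPD(A)=\dim A$ and
$\FID(A)=\sup_\pp\depth A_\pp$, and
$\FID(A)\leq\FPD(A)\leq\FID(A)+1$ \cite{Bass1962,RG1971}.
Chen \cite{Chen2026} recently disproved \eqref{eq:bass} by a ring with
$\FPD=1$ and $\FID=2$. That ring is neither coherent nor local, and the
coherent case was left open. We show that \eqref{eq:bass} fails for
coherent local rings by every possible amount.

Our rings are given by generators and relations. Fix a prime $p$ and
$1\leq n\leq\infty$. The letter $s$ always denotes an integer with
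$1\leq s\leq n$, and $l$ a positive integer. Let $U_{s,l}$ be an
$\FF$-vector space of dimension $p^2-1$, with two chosen linearly
independent elements $z_{s,l,0}$ and $y_{s,l}$, and put
\[
 A_{s,l}=(\FF\ltimes U_{s,l})[z_{s,l,1},\ldots,z_{s,l,l}]/
          (z_{s,l,1}^p,\ldots,z_{s,l,l}^p).
\]
Let $\Omega$ be the disjoint union of sets $\Omega_s$ of cardinality
$\aleph_s$, and write $s(i)=s$ for $i\in\Omega_s$. Let $k_1$ be a
countable field of characteristic $p$, and let
\[
 k=k_1(w_{i,l,j}:i\in\Omega,\ l\geq1,\ 0\leq j\leq l)
\]
be a rational function field. Define $R_n$ by adjoining to
$k\otimes\bigotimes_{s,l}A_{s,l}$ elements $x_{i,l}$, for $i\in\Omega$
and $l\geq1$, subject to
\begin{equation}\label{eq:relations}
 x_{i,l}^p=0,\qquad
 x_{i,l}=\sum_{j=0}^{l}w_{i,l,j}\,z_{s(i),l,j}+y_{s(i),l}\,x_{i,l+1}.
\end{equation}

\begin{theorem}\label{thm:main}
For $1\leq n\leq\infty$, the ring $R_n$ is coherent, local and
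zero-dimensional, and
\[
 \FPD(R_n)=1,\qquad\FID(R_n)=n+1.
\]
If $n$ is finite, then $R_n$ has cardinality $\aleph_n$, and the direct
sum of $\aleph_n$ copies of the injective hull of its residue field has
injective dimension $n+1$.
\end{theorem}

This leads to a complete list of the possible values. We say that $A$
\emph{realizes} $(a,b)$ if $\FPD(A)=a$ and $\FID(A)=b$. A \emph{flat
limit of Noetherian rings} is a direct limit of Noetherian rings along
flat maps. Such a ring is coherent \cite[Theorem~2.3.3]{Glaz1989}.

\begin{theorem}\label{thm:pairs}
Let $a,b\in\{0,1,2,\ldots,\infty\}$.
\begin{enumerate}
\item Some commutative ring realizes $(a,b)$ if and only if $a\geq1$ or
$b=0$. The ring can then be chosen local.
\item If $1\leq a\leq b+1$, then $(a,b)$ is realized by a coherent local
ring which is a flat limit of Noetherian rings.
\item If $a<b$, then some integral domain realizes $(a,b)$ if and only
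if $a\geq2$. The domain can then be chosen coherent and local.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:zero} is the only relation between the two invariants
for commutative rings. Coherence does impose a further relation, but in
the direction opposite to \eqref{eq:bass}.

\begin{theorem}\label{thm:reverse}
Every commutative coherent ring $A$ satisfies $\FPD(A)\leq2\FID(A)+1$.
If $A$ is a flat limit of Noetherian rings, then
$\FPD(A)\leq\FID(A)+1$.
\end{theorem}

It follows that flat limits of Noetherian rings realize exactly $(0,0)$
and the pairs with $1\leq a\leq b+1$. For arbitrary coherent rings, we do
not decide whether the finite pairs with $b+2\leq a\leq2b+1$ occur; all
of these satisfy \eqref{eq:bass}. Our examples exist in every prime
characteristic. We make no claim about examples in characteristic zero.

Several of our arguments adapt earlier ones. Chen's lower bound plays
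countable supports against an uncountable index set
\cite[Section~5]{Chen2026}. We iterate this by Kuratowski's counting
argument \cite{Kuratowski1951}; Aoki \cite{Aoki2024} uses a similar count
for Boolean rings. The upper bound in Section~\ref{sec:upper} is a form
of Osofsky's induction \cite{Osofsky1968}, and the treatment of flat
modules through pure-injective resolutions follows Gruson and Jensen
\cite{GJ1981}. The proof of Theorem~\ref{thm:reverse} combines a
transfinite form of G\'elinas's delooping \cite{Gelinas2022} with the
induction behind Davies trees \cite{Soukup2018}. A different realization
problem, for the finitistic dimensions of $A$ and $A[[x]]$, is studied
by Zhang and Xia \cite{ZhangXia2026}.

The relations \eqref{eq:relations} exploit the fact that $y_{s,l}$ and
$z_{s,l,0}$ have the same annihilator but generate different ideals.
Because the annihilators agree, the last term of \eqref{eq:relations}
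has no effect on large intersections of finitely generated ideals, and
this keeps the projective dimension of flat modules small. Because the
ideals differ, that term survives modulo the $z$-variables, where it
produces a large socle and a nonzero Ext class of degree $n+1$.

All rings are commutative, unadorned tensor products are over $\FF$, and
all proofs take place in ZFC. A \emph{filtration} of a module is a
continuous well-ordered ascending chain of submodules from $0$ to the
whole module. We use Eklof's lemma
\cite[Lemma~6.2]{GT2012} freely: if $\Ext^q(-,Z)$ vanishes on the factors
of a filtration of $M$, for some $q\geq1$, then it vanishes on $M$. In
particular, a bound on projective dimension passes from the factors to
$M$. We also use that $\fd M=\id M^+$ for the character module $M^+$, so
that every finite flat dimension over $A$ is at most $\FID(A)$.

\section{The Artinian subrings}

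In Sections 2--5 we write $R=R_n$. Put
\[
 k_l=k_1(w_{i,m,j}:m<l),\qquad
 P_l=\bigotimes_{s\leq l,\ m<l}A_{s,m}.
\]
Call a pair $(l,F)$ \emph{admissible} if $F\subseteq\Omega$,
$|F|\leq l$, and $s(i)\leq l$ for all $i\in F$. These pairs form a
directed set under the componentwise order. For each of them define
Artinian local rings
\[
 B_{l,F}=k_l[x_{i,l}:i\in F]/(x_{i,l}^p:i\in F),\qquad
 R_{l,F}=P_l\otimes B_{l,F}.
\]

\begin{lemma}\label{lem:limit}
For admissible pairs $(l,F)\leq(l',F')$, the relations
\eqref{eq:relations} define a map $R_{l,F}\to R_{l',F'}$ whose target is
free over its source. The direct limit is $R$. Hence $R$ is flat over
each $R_{l,F}$ and is a coherent zero-dimensional local ring. Its residue
field is $k$, and its maximal ideal $\mm$ is countably generated.
\end{lemma}

\begin{proof}
Enlarging $F$ adjoins truncated polynomial variables, so it suffices to
treat the passage from $(l,F)$ to $(l+1,F)$. Write
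\[
 R_{l+1,F}=C[z_{s,l,j}:s\leq l,\ 1\leq j\leq l]/(z_{s,l,j}^p),
\]
where $C$ is the tensor product of the remaining factors. The ring $C$
is free over $P_l\otimes k_l$. Since $|F|\leq l$, the linear forms
$\sum_{j=1}^lw_{i,l,j}z_{s(i),l,j}$, for $i\in F$, are linearly
independent over $k_{l+1}$. The proposed image of $x_{i,l}$ differs from
the $i$th form by an element of $C$ whose $p$th power is zero. The
Frobenius map is additive, so invertible linear substitutions and
translations by such elements are $C$-automorphisms of the displayed
ring. The images of the $x_{i,l}$ are therefore part of a system of
truncated polynomial variables over $C$. This shows that the map is well
defined and that its target is free.

Comparison of generators and relations identifies the direct limit with
$R$. By \eqref{eq:relations}, the ideal $\mm$ is generated by the maximal
ideals of the countably many finite rings $A_{s,l}$.
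\end{proof}

We call an $R$-module $Z$ \emph{FP-injective} if $\Ext_R^q(R/I,Z)=0$ for
all $q\geq1$ and all finitely generated ideals $I$. Over a coherent ring
this agrees with the usual definition.

\begin{lemma}\label{lem:finite}
Every $R$-module of finite projective dimension is flat, and every
$R$-module of finite injective dimension is FP-injective.
\end{lemma}

\begin{proof}
A finitely generated ideal of $R$ has the form $JR$, where $J$ is an
ideal of some $C=R_{l,F}$. As $R$ is flat over $C$, restriction to $C$
preserves finiteness of flat and injective dimension. Over an Artinian
local ring, such a finite dimension is zero. For $q\geq1$ we obtain
$\Tor_q^R(R/JR,X)\cong\Tor_q^C(C/J,X)=0$ if $\pd_RX<\infty$, and
$\Ext_R^q(R/JR,Z)\cong\Ext_C^q(C/J,Z)=0$ if $\id_RZ<\infty$.
\end{proof}

\section{The projective dimension of flat modules}

\subsection{Intersections of finitely generated ideals}

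Fix $l$, and use \eqref{eq:relations} to eliminate the generators
$x_{i,m}$ with $s(i)\leq l$ and $m\leq l$. This gives
\[
 R=P_l\otimes S,\qquad S=A_l\otimes_kR',\qquad
 A_l=k\otimes\bigotimes_{s\leq l}A_{s,l},
\]
where $R'$ is the $k$-algebra defined by the remaining generators and
relations. It is local with residue field $k$, and its maximal ideal
$\mm'$ contains every $x_{i,l+1}$. The algebra $A_l$ is
finite-dimensional over $k$. It is free over $\FF\ltimes U_{s,l}$ for
$s\leq l$, so
\begin{equation}\label{eq:ann}
 \Ann_{A_l}(z_{s,l,0})=U_{s,l}A_l=\Ann_{A_l}(y_{s,l}).
\end{equation}
For admissible $(l,F)$, the ring $S$ contains $B_{l,F}$. It is flat over
$B_{l,F}$ because it is a direct summand of $R$. We write $\mu\cdot u$
for the standard bilinear pairing on $S^c$.

\begin{lemma}\label{lem:equations}
Let $T$ be uncountable, let $c\geq1$, and for $t\in T$ let $(l,F_t)$ be
admissible and $\mu_t\in B_{l,F_t}^c$. There are a finite set
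$T_0\subseteq T$ and an uncountable set $T'\subseteq T$ such that, for
every $u\in S^c$,
\[
 \mu_t\cdot u=0\quad(t\in T_0)\qquad\Longrightarrow\qquad
 \mu_t\cdot u=0\quad(t\in T').
\]
\end{lemma}

\begin{proof}
By the $\Delta$-system lemma, we may assume that $F_t\cap F_{t'}$ is a
fixed set $F$ whenever $t\ne t'$. Choose a $k_l$-basis $(\nu_h)$ of
$B_{l,F}^c$ and write $\mu_t=\sum_h\mu'_{t,h}\nu_h$ with
$\mu'_{t,h}\in B_{l,F_t\setminus F}$. Then
$\mu_t\cdot u=\mu'_t\cdot(\nu_h\cdot u)_h$. Replacing $\mu_t$ by
$\mu'_t$, we may therefore assume that the $F_t$ are pairwise disjoint.

Expand
\[
 \mu_t=\sum_e\Bigl(\prod_{i\in F_t}x_{i,l}^{e_i}\Bigr)\nu_{t,e},
 \qquad e\in\{0,\ldots,p-1\}^{F_t},\quad\nu_{t,e}\in k_l^c.
\]
Its reduction modulo $\mm'$ is
\begin{equation}\label{eq:reduction}
 \bar\mu_t=\sum_e\prod_{i\in F_t}
   \Bigl(\sum_{j=0}^lw_{i,l,j}z_{s(i),l,j}\Bigr)^{e_i}\nu_{t,e}
   \in A_l^c.
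\end{equation}
Choose a cofinite set $T'\subseteq T$ for which the $k$-span $V$ of the
$\bar\mu_t$, $t\in T'$, has least dimension. Choose a finite set
$T_0\subseteq T'$ such that the $\bar\mu_t$, $t\in T_0$, span $V$, and
put
\[
 L=\{u\in A_l^c:v\cdot u=0\text{ for all }v\in V\}.
\]

Fix $t\in T'$. We claim that $\mu_t\cdot L=0$ in $S$. By minimality, $V$
is spanned by the $\bar\mu_{t'}$ with $t'\in T'\setminus\{t\}$. Hence $V$
is defined by linear equations with coefficients in the field
$k'=k_l(w_{i,l,j}:i\notin F_t)$. The elements $w_{i,l,j}$ with $i\in F_t$
are algebraically independent over $k'$. Consequently, when
\eqref{eq:reduction} is expanded as a polynomial in these elements, each
of its coefficients lies in $V$. If $\sum_je_{ij}=e_i<p$, the coefficient
of $\prod_{i,j}w_{i,l,j}^{e_{ij}}$ is
\[
 \Bigl(\prod_i\frac{e_i!}{\prod_je_{ij}!}\Bigr)
 \Bigl(\prod_{i,j}z_{s(i),l,j}^{e_{ij}}\Bigr)\nu_{t,e},
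\]
and the first factor is nonzero in $\FF$. Put
$\zz_s=(z_{s,l,0},\ldots,z_{s,l,l})A_l$. We have shown that, for
$u\in L$, the element $\nu_{t,e}\cdot u$ of $A_l$ is annihilated by
$\prod_i\zz_{s(i)}^{e_i}$. By \eqref{eq:ann}, a monomial that annihilates
it still does so after a factor $z_{s,l,0}$ is replaced by $y_{s,l}$.
Thus it is annihilated by $\prod_i(\zz_{s(i)}+y_{s(i),l}A_l)^{e_i}$. The
extension of this ideal to $S$ contains $\prod_ix_{i,l}^{e_i}$, which
proves the claim.

The forms $\mu_t$, $t\in T_0$, now induce a map
\[
 (A_l^c/L)\otimes_kR'\longrightarrow A_l^{T_0}\otimes_kR'
\]
of finite free $R'$-modules. It is injective modulo $\mm'$ by the
definition of $L$, and so it is split injective. The common kernel of
these forms on $S^c$ is therefore $L\otimes_kR'$. By the claim, every
$\mu_t$ with $t\in T'$ vanishes there.
\end{proof}

\begin{proposition}\label{prop:countable}
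Every family $\mathcal K$ of finitely generated ideals of $R$ has a
countable subfamily $\mathcal K_0$ such that each member of $\mathcal K$
contains a finite intersection of members of $\mathcal K_0$.
\end{proposition}

\begin{proof}
Otherwise we can choose recursively finitely generated ideals $K_t$,
$t<\omega_1$, none of which contains a finite intersection of its
predecessors. After passing to an uncountable set of indices, there is a
single $l$ such that $K_t=J_tR$ for ideals $J_t\subseteq R_{l,F_t}$.

A basis of $P_l$ identifies $R_{l,F_t}$ with $B_{l,F_t}^c$ and $R$ with
$S^c$, where $c=\dim_{\FF}P_l$. The ring $B_{l,F_t}$ is Artinian and
self-injective, so $B_{l,F_t}^c/J_t$ embeds in a finite free
$B_{l,F_t}$-module. Thus $J_t$ is the common kernel of finitely many
linear forms $\mu_{t,1},\ldots,\mu_{t,r}\in B_{l,F_t}^c$, and we may
assume that $r$ is independent of $t$. By flatness, their common kernel
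on $S^c$ is $J_tS=K_t$.

Apply Lemma~\ref{lem:equations} to the families
$(\mu_{t,1}),\ldots,(\mu_{t,r})$ in turn, each time on the uncountable set
produced by the previous step. We obtain finitely many of the ideals
whose intersection lies in $K_t$ for uncountably many $t$. One such $t$
exceeds the indices of these finitely many ideals, a contradiction.
\end{proof}

\subsection{Pure-injective resolutions}

We recall three facts about subgroups defined by positive primitive (pp)
formulas in one free variable \cite[Sections~2.3, 4.2 and~4.3]{Prest2009}.
A module is pure-injective if and only if every family of cosets of such
subgroups with the finite intersection property has a common element. If
$M$ is flat, a pp formula $\varphi$ defines the subgroup $\varphi(R)M$.
If $R$ is coherent, the ideals $\varphi(R)$ are exactly the finitely
generated ideals. Thus, for a flat module $M$ over our ring, the
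subgroups in question are the $KM$ with $K$ a finitely generated ideal.

\begin{proposition}\label{prop:flat}
Every flat $R$-module has projective dimension at most $1$. In
particular, $\FPD(R)\leq1$.
\end{proposition}

\begin{proof}
Let $G$ be flat. It is a pure submodule of the pure-injective module
$H=G^{++}$, which is flat because $R$ is coherent
\cite[Theorem~1]{CS1981}. Hence $M=H/G$ is flat. We show that $M$ is
pure-injective.

Let $(u_t+K_tM)_t$ be a family of cosets with the finite intersection
property, each $K_t$ being finitely generated. Flatness gives
$KM\cap K'M=(K\cap K')M$, so we may close the family under finite
intersections. By Proposition~\ref{prop:countable}, it then contains a
descending sequence of cosets $v_r+I_rM$, $r\geq0$, such that each $K_t$
contains some $I_r$. If $I_r\subseteq K_t$, the coset $v_r+I_rM$ meets
$u_t+K_tM$ and so lies inside it. It is therefore enough to find a common
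element of the sequence. Since $v_{r+1}-v_r\in I_rM$, we can choose lifts
$h_r\in H$ of the $v_r$ with $h_{r+1}-h_r\in I_rH$. The descending cosets
$h_r+I_rH$ have a common element by pure-injectivity of $H$. Its image in
$M$ is the required element.

Now let $X$ be flat. The functors $\Ext_R^q(X,-)$ with $q\geq1$ vanish on
pure-injective modules, so $0\to G\to H\to M\to0$ gives
$\Ext_R^2(X,G)=0$ for every flat $G$. Taking for $G$ a second syzygy of
$X$ shows that the first syzygy is projective. The last assertion
follows from Lemma~\ref{lem:finite}.
\end{proof}

\section{A bound for the injective dimension of FP-injective modules}
\label{sec:upper}

\begin{lemma}\label{lem:osofsky}
Let $Z$ be FP-injective, and let $I$ be an ideal of $R$ generated by at
most $\aleph_m$ elements, where $0\leq m<\infty$. Then
$\Ext_R^q(R/I,Z)=0$ for $q\geq m+2$.
\end{lemma}

\begin{proof}
List generators $a_\gamma$, $\gamma<\omega_m$, of $I$, and let $I_\gamma$
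be generated by those preceding $a_\gamma$. Then
$I_{\gamma+1}/I_\gamma\cong R/(I_\gamma:a_\gamma)$. By coherence, the
ideal $(I_\gamma:a_\gamma)$ is finitely generated if $m=0$, and is
generated by at most $\aleph_{m-1}$ elements if $m>0$. By the hypothesis
on $Z$, or by induction on $m$, the functor $\Ext_R^q(-,Z)$ vanishes on
these factors for $q\geq m+1$. It therefore vanishes on $I$, and the
assertion follows.
\end{proof}

\begin{proposition}\label{prop:upper}
If $n$ is finite, every FP-injective $R$-module has injective dimension
at most $n+1$. In particular, $\FID(R)\leq n+1$.
\end{proposition}

\begin{proof}
We have $|k|=|\Omega|=\aleph_n$, so $|R|=\aleph_n$. Now apply
Lemma~\ref{lem:osofsky}, Baer's criterion, and Lemma~\ref{lem:finite}.
\end{proof}

\section{A direct sum of injective hulls}

Until the proof of Theorem~\ref{thm:main} below, $n$ is finite.

\subsection{A quotient with a large socle}

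Choose a hyperplane of each $U_{s,l}$ that contains $z_{s,l,0}$ but not
$y_{s,l}$. These hyperplanes and all the $z_{s,l,j}$ generate a countably
generated ideal $J$ of $R$. We have
$R/J=T_1\otimes_k\cdots\otimes_kT_n$, where
\[
 T_s=k[y_{s,l},x_{i,l}:i\in\Omega_s,\ l\geq1]/
      (y_{s,l}^2,\ x_{i,l}^p,\ x_{i,l}-y_{s,l}x_{i,l+1}).
\]
The maximal ideal of $T_s$ is generated by the $y_{s,l}$.

\begin{lemma}\label{lem:socle}
The elements $x_{i,1}$, $i\in\Omega_s$, lie in the socle of $T_s$ and are
linearly independent over $k$.
\end{lemma}

\begin{proof}
For every $l$ we have $x_{i,1}=y_{s,1}\cdots y_{s,l-1}x_{i,l}$ in $T_s$.
Thus each $y_{s,m}$ annihilates $x_{i,1}$. Moreover, $T_s$ is the direct
limit over $l$ of the algebras
\[
 k[y_{s,m},x_{i,l}:m<l,\ i\in\Omega_s]/(y_{s,m}^2,\ x_{i,l}^p),
\]
and in each of them the $x_{i,1}$ are represented by distinct nonzero
monomials.
\end{proof}

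The lemma gives injections $k^{(\Omega_s)}\to T_s$ of $T_s$-modules.
Regard them as complexes in degrees $1$ and $0$, and let $C_\bullet$ be
their tensor product over $k$. By the K\"unneth formula there is an exact
sequence of $R$-modules
\begin{equation}\label{eq:complex}
 0\longrightarrow C_n\xrightarrow{\ \partial\ }C_{n-1}\longrightarrow
 \cdots\longrightarrow C_0\longrightarrow M\longrightarrow0.
\end{equation}
Each $C_q$ is a direct sum of tensor products of some of the $T_s$, and
each such tensor product is a quotient of $R$ by a countably generated
ideal. Put $Y=\prod_s\Omega_s$ and $Y_s=\prod_{r\ne s}\Omega_r$, and
denote the projection $Y\to Y_s$ by $\bi\mapsto\bi^s$. Then
\[
 C_n=k^{(Y)},\qquad C_{n-1}=\bigoplus_sT_s^{(Y_s)}.
\]
The image under $\partial$ of the generator indexed by
$\bi=(i_1,\ldots,i_n)$ has the entry $\pm x_{i_s,1}$ in the summand
indexed by $(s,\bi^s)$, for each $s$, and zero elsewhere.

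\subsection{The nonzero Ext class}

Let $E$ be the injective hull of $k$ over $R$, and put
\[
 Z_0=E^{(\NN)},\qquad Z=Z_0^{(Y)}\cong E^{(\aleph_n)}.
\]

\begin{proposition}\label{prop:lower}
We have $\Ext_R^{n+1}(M,Z)\ne0$ and $\id_RZ=n+1$.
\end{proposition}

\begin{proof}
By coherence, $\Ext_R^q(R/I,-)$ commutes with direct sums when $I$ is
finitely generated. Hence $Z$ is FP-injective, and $\id_RZ\leq n+1$ by
Proposition~\ref{prop:upper}. Lemma~\ref{lem:osofsky} gives
$\Ext_R^j(C_q,Z)=0$ for all $q$ and all $j\geq2$. Dimension shifting
along \eqref{eq:complex} yields
\[
 \Ext_R^{n+1}(M,Z)\cong\coker\Bigl[
  \prod_s\Ext_R^1(T_s,Z)^{Y_s}\xrightarrow{\ \partial^*\ }
  \Ext_R^1(k,Z)^Y\Bigr].
\]

By Lemma~\ref{lem:socle}, $R$ is not Artinian, so its nil maximal ideal
$\mm$ is not finitely generated. Write $\mm$ as the union of an
ascending sequence of proper subideals $\mm_r$, and choose nonzero maps
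$\mm/\mm_r\to E$. Together they define a map $\mm\to Z_0$ with infinitely
many nonzero components. It does not extend to $R$, and so it represents
a nonzero class $\eta\in\Ext_R^1(k,Z_0)$. For $\bi\in Y$, let
$\eta_\bi\in\Ext_R^1(k,Z)$ be the image of $\eta$ under the inclusion of
the summand indexed by $\bi$, and let $\pi_\bi:Z\to Z_0$ be the
projection onto that summand.

Suppose that $(\eta_\bi)_\bi=\partial^*(\xi_{s,\mathbf j})$, with
$\xi_{s,\mathbf j}\in\Ext_R^1(T_s,Z)$ for $\mathbf j\in Y_s$. Each
$\xi_{s,\mathbf j}$ is represented by a map from a countably generated
ideal to $Z$. Therefore the set
\[
 \Sigma(s,\mathbf j)=
   \{i_s:\bi\in Y,\ (\pi_\bi)_*\xi_{s,\mathbf j}\ne0\}\subseteq\Omega_s
\]
is countable. The class $\eta_\bi$ is a sum of pullbacks of the classes
$\xi_{s,\bi^s}$, and $(\pi_\bi)_*\eta_\bi=\eta\ne0$. Hence
\begin{equation}\label{eq:cover}
 \text{for each $\bi\in Y$ there is an $s$ with }i_s\in\Sigma(s,\bi^s).
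\end{equation}
We contradict this by choosing $i_n,i_{n-1},\ldots,i_1$ in that order.
Once $i_{s+1},\ldots,i_n$ are chosen, at most $\aleph_{s-1}$ tuples
$\mathbf j\in Y_s$ end in these coordinates. The union of the
corresponding sets $\Sigma(s,\mathbf j)$ has cardinality at most
$\aleph_{s-1}$, and we take $i_s\in\Omega_s$ outside it. The resulting
tuple violates \eqref{eq:cover}. Thus $\partial^*$ is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring-theoretic assertions are in Lemma~\ref{lem:limit} and the proof
of Proposition~\ref{prop:upper}. For finite $n$,
Propositions~\ref{prop:upper} and~\ref{prop:lower} give
$\FID(R_n)=\id Z=n+1$.

The presentation shows that $R_\infty$ is the tensor product of $R_n$
with a nonzero algebra over the coefficient field of $R_n$. It is
therefore a nonzero free $R_n$-module. For $Z'=\Hom_{R_n}(R_\infty,Z)$ and
every $R_\infty$-module $X$, adjunction gives
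$\Ext_{R_\infty}^q(X,Z')\cong\Ext_{R_n}^q(X,Z)$. This group vanishes for
$q>n+1$, and is nonzero for $q=n+1$ and $X=R_\infty\otimes_{R_n}M$. Thus
$\id_{R_\infty}Z'=n+1$. Since $n$ is arbitrary, $\FID(R_\infty)=\infty$.

Finally, for all $n\leq\infty$, Proposition~\ref{prop:flat} gives
$\FPD(R_n)\leq1$, and \eqref{eq:zero} excludes the value $0$.
\end{proof}

\section{Domains and the remaining pairs}

\subsection{Adjoining variables}

Let $t\in A$ be a nonunit and a nonzerodivisor. If a nonzero
$A/tA$-module has finite projective or injective dimension $q$, then its
corresponding dimension over $A$ is $q+1$ \cite[Section~4.3]{Weibel1994}.
Consequently
\begin{equation}\label{eq:change}
 \FPD(A)\geq\FPD(A/tA)+1,\qquad\FID(A)\geq\FID(A/tA)+1.
\end{equation}
For a local ring $(A,\mathfrak n)$ and an integer $r\geq0$, let
$A\langle r\rangle$ be the localization of $A[t_1,\ldots,t_r]$ at
$(\mathfrak n,t_1,\ldots,t_r)$. If $A$ is a domain, or a flat limit of
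Noetherian rings, then so is $A\langle r\rangle$.

\begin{lemma}\label{lem:variables}
Suppose that a local ring $A$ realizes $(a,b)$ and that every flat
$A$-module has projective dimension at most $a$. Then
$A\langle r\rangle$ realizes $(a+r,b+r)$.
\end{lemma}

\begin{proof}
The lower bounds follow from \eqref{eq:change}. For an $A[t]$-module $X$
there are the standard exact sequences
\begin{gather*}
 0\to A[t]\otimes_AX\to A[t]\otimes_AX\to X\to0,\\
 0\to X\to\Hom_A(A[t],X)\to\Hom_A(A[t],X)\to0.
\end{gather*}
Iterating and localizing, we obtain
$\pd_{A\langle r\rangle}X\leq\pd_AX+r$ and
$\id_{A\langle r\rangle}X\leq\id_AX+r$ for every
$A\langle r\rangle$-module $X$. The ring $A\langle r\rangle$ is flat over
$A$. Hence $\id_{A\langle r\rangle}X<\infty$ implies $\id_AX\leq b$.
Similarly, $\pd_{A\langle r\rangle}X<\infty$ implies $\fd_AX<\infty$, and
then $\pd_AX\leq a$ by the hypothesis on flat modules.
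\end{proof}

\subsection{Lifting to a domain}

The dimension $p^2-1$ of $U_{s,l}$ was chosen to permit the following
lifting.

\begin{lemma}\label{lem:lift}
Let $1\leq n\leq\infty$. For a suitable choice of $k_1$, there are a
local domain $D_n$ and a nonzero element $t\in D_n$ such that $D_n$ is a
flat limit of Noetherian rings, $D_n[1/t]$ is a field, and
$D_n/tD_n\cong R_n$.
\end{lemma}

\begin{proof}
Take further indeterminates $\alpha_{s,l,j}$, for $0\leq j\leq l$, and
$\beta_{s,l}$. Let $k_1$ be generated over $\FF$ by their $p$th powers,
and put $\tilde k=k(\alpha_{s,l,j},\beta_{s,l})$ and $V=k[[t]]$. In
$\tilde k[[t]]$ define
\[
 \tilde z_{s,l,j}=t\alpha_{s,l,j},\qquad\tilde y_{s,l}=t\beta_{s,l},\qquad
 \tilde x_{i,l}=\sum_{m\geq l}\tilde y_{s,l}\cdots\tilde y_{s,m-1}
        \sum_{j=0}^mw_{i,m,j}\tilde z_{s,m,j},
\]
where $s=s(i)$ in the last formula. These elements satisfy the second
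relation in \eqref{eq:relations}, and their $p$th powers lie in $tV$. Let
$\tilde U_{s,l}$ be the $V$-span of the $p^2-1$ elements
$t\alpha_{s,l,0}^e\beta_{s,l}^f$ with $0\leq e,f<p$ and $(e,f)\ne(0,0)$.
It contains $\tilde z_{s,l,0}$ and $\tilde y_{s,l}$, and
$\tilde U_{s,l}^2\subseteq t(V+\tilde U_{s,l})$. For admissible $(l,F)$,
let $D_{l,F}$ be the $V$-algebra generated by the $\tilde U_{s,m}$ and
$\tilde z_{s,m,j}$ with $s\leq l$ and $m<l$, together with the
$\tilde x_{i,l}$ for $i\in F$.

Consider the finite list consisting of $\alpha_{s,m,j}$ and $\beta_{s,m}$
for $s\leq l$, $m<l$, and of $\tilde x_{i,l}$ for $i\in F$. The partial
derivatives with respect to the $\alpha$'s and $\beta$'s act
coefficientwise on $\tilde k((t))$ as $k((t))$-linear derivations. Those
with second index $m<l$ annihilate $\tilde x_{i,l}$. The derivative
$\partial\tilde x_{i,l}/\partial\alpha_{s,l,j}$ is $tw_{i,l,j}$ if
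$s=s(i)$, and zero otherwise. As $|F|\leq l$, the Jacobian matrix of the
list has full rank, so there are $k((t))$-linear derivations dual to the
list. Applying them to a relation of least degree shows that the
monomials in the list with all exponents less than $p$ are linearly
independent over $k((t))$.

It follows that $D_{l,F}$ is finite free over $V$, and that removing the
tildes gives an isomorphism
\[
 D_{l,F}/tD_{l,F}\cong k\otimes_{k_l}R_{l,F}.
\]
The inclusions $D_{l,F}\subseteq D_{l',F'}$ reduce to the maps induced by
Lemma~\ref{lem:limit}. Lift a basis of $D_{l',F'}/tD_{l',F'}$ over
$D_{l,F}/tD_{l,F}$. The resulting map $D_{l,F}^r\to D_{l',F'}$ of finite
free $V$-modules is bijective modulo $t$, and hence bijective. So the
union $D_n$ of the $D_{l,F}$ is a flat limit of Noetherian rings, and
$D_n/tD_n\cong R_n$. Every element of the domain $D_n$ has its $p$th
power in $V$. Thus $D_n$ is local and $D_n[1/t]$ is a field.
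\end{proof}

\begin{proposition}\label{prop:domain}
The domain $D_n$ realizes $(2,n+2)$, and its flat modules have projective
dimension at most $1$. Every domain $D$ with $\FPD(D)=1$ has
$\FID(D)\leq1$.
\end{proposition}

\begin{proof}
Let $D$ be any domain and let $\id_DZ<\infty$. The quotient $Z'$ of an
injective hull of $Z$ by $Z$ is divisible and has finite injective
dimension. For a nonzero nonunit $t$, we have $\Ext_D^q(D/tD,Z')=0$ for
$q\geq1$. The functor $\Hom_D(D/tD,-)$ therefore takes a finite injective
resolution of $Z'$ to a finite injective resolution over $D/tD$. Hence
\begin{equation}\label{eq:divisible}
 \Ext_D^q(X,Z')=0\qquad(q>\FID(D/tD))
\end{equation}
for all $X$ annihilated by $t$, and so for all $X$ annihilated by a power
of $t$.

If $\FPD(D)=1$, then $\FID(D/tD)=0$ for all such $t$, by
\eqref{eq:change} and \eqref{eq:zero}. Baer's criterion and
\eqref{eq:divisible} show that $Z'$ is injective, so $\FID(D)\leq1$.

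Now let $D=D_n$, with $t$ as in Lemma~\ref{lem:lift}. Every nonzero ideal
contains a power of $t$, so \eqref{eq:divisible} gives
$\FID(D)\leq n+2$. Let $X$ be a torsion-free $D$-module that is flat or
has finite projective dimension. Then $X/tX$ has the same property over
$R_n$. By Proposition~\ref{prop:flat}, $\pd_{R_n}X/tX\leq1$, and so
$\pd_DX/tX\leq2$. The module $X[1/t]/X$ has a filtration with factors
$X/tX$, so its projective dimension is at most $2$. The module $X[1/t]$
is a direct sum of copies of $D[1/t]$, so its projective dimension is at
most $1$. Therefore $\pd_DX\leq1$. Applying this to first syzygies gives
$\FPD(D)\leq2$. Both lower bounds follow from \eqref{eq:change}.
\end{proof}

\subsection{Rings of finitistic injective dimension zero}

A commutative ring with $\FPD>\FID=0$ already appears in
\cite[Example~8.6]{Bass1960}. We need one with a prescribed value of
$\FPD$. We obtain it by forming a trivial extension by cyclic modules;
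compare \cite[Section~2]{ZhangXia2026}.

\begin{proposition}\label{prop:idealization}
For $1\leq r\leq\infty$, there is a local ring $\Lambda_r$ that realizes
$(r,0)$ and whose flat modules have projective dimension at most $r$.
\end{proposition}

\begin{proof}
Put $\lambda=\omega_{r-1}$ if $r$ is finite, and $\lambda=\omega_\omega$
otherwise. Order the free abelian group on generators $e_\gamma$,
$\gamma\leq\lambda$, by the sign of the nonzero coefficient of largest
index. Let $A$ be a valuation domain of characteristic $p$ with this
value group. By Osofsky's theorem \cite{Osofsky1967}, an ideal of $A$
generated by $\aleph_m$ elements, but no fewer, has projective dimension
$m+1$. Whenever $\omega_m\leq\lambda$, elements of values
$e_\lambda-e_\gamma$, $\gamma<\omega_m$, generate such an ideal, and it
is flat. Every ideal is generated by at most $|\lambda|$ elements. The
fraction field is obtained by inverting an element of value $e_\lambda$,
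so it has projective dimension $1$. A flat $A$-module has a filtration
with torsion-free factors of rank one, each isomorphic to an ideal or to
the fraction field. Thus flat $A$-modules have projective dimension at
most $r$, and the supremum of their finite projective dimensions is $r$.

Let $H=\bigoplus_IA/I$, where $I$ runs over all ideals of $A$, and put
$\Lambda=\Lambda_r=A\ltimes H$. Suppose that $\id_\Lambda Z=q$ with
$1\leq q<\infty$. Then $\Ext_\Lambda^q(-,Z)$ vanishes on all ideals of
$\Lambda$, and in particular on each $A/I$. Every $\Lambda$-module is an
extension of two $A$-modules, and so has a filtration with factors of the
form $A/I$. Hence $\Ext_\Lambda^q(-,Z)=0$, a contradiction. Thus
$\FID(\Lambda)=0$, and every $\Lambda$-module of finite projective
dimension is flat.

If $X$ is flat over $\Lambda$, then $X/HX$ is flat over $A$, and
$\Ext_\Lambda^q(X,N)\cong\Ext_A^q(X/HX,N)$ for all $A$-modules $N$. As
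every $\Lambda$-module is an extension of two such modules,
$\pd_\Lambda X=\pd_A(X/HX)$; this is the argument of
\cite[Proposition~3.1]{Chen2026}. Every flat $A$-module $G$ occurs as
$X/HX$ for $X=\Lambda\otimes_AG$. The assertions now follow from the
first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The necessity in (1) is \eqref{eq:zero}. The necessity in (3) follows
from \eqref{eq:zero} and Proposition~\ref{prop:domain}. For existence we
use Lemma~\ref{lem:variables}. If $1\leq a<b$, then
$R_{b-a}\langle a-1\rangle$ realizes $(a,b)$. If $2\leq a<b$, so does the
domain $D_{b-a}\langle a-2\rangle$. For finite $a$, the ring
$\FF\langle a\rangle$ realizes $(a,a)$, and the union of these rings
realizes $(\infty,\infty)$ by \eqref{eq:change}. For finite $b$, the
Noetherian local ring $\FF[[u,v,t_1,\ldots,t_b]]/(u^2,uv)$ has dimension
$b+1$ and depth $b$, so it realizes $(b+1,b)$ by the formulas recalled in
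the introduction. All these rings are flat limits of Noetherian rings.
Finally, if $a>b$, then $\Lambda_{a-b}\langle b\rangle$ realizes $(a,b)$.
\end{proof}

\section{The opposite comparison for coherent rings}

Throughout this section, $A$ is coherent and $d=\FID(A)<\infty$. Fix a
module $X$ of finite projective dimension. Choose a resolution of finite
length by free modules $F_j$, possibly of infinite rank, and write it as
exact sequences
\[
 0\longrightarrow K_{j+1}\longrightarrow F_j\longrightarrow K_j
 \longrightarrow0,\qquad K_0=X.
\]
All syzygies below are taken in free resolutions.

\begin{lemma}\label{lem:deloop}
For every $r\geq1$, the module $K_d$ is a direct summand of a module with
a filtration whose factors are $r$th syzygies.
\end{lemma}

\begin{proof}
Let $\mathcal S$ consist of $A$ and one $r$th syzygy of each module
$A/I$. If $\Ext_A^1(-,Z)$ vanishes on $\mathcal S$, then $\id_AZ\leq r$.
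Hence $\id_AZ\leq d$, and $\Ext_A^1(K_d,Z)=0$. By the theorem of Eklof
and Trlifaj \cite[Corollary~6.14]{GT2012}, a module with this property
relative to a set $\mathcal S$ containing $A$ is a direct summand of a
module filtered by members of $\mathcal S$.
\end{proof}

For each $r$, fix such a filtered module, the splitting maps, and exact
sequences exhibiting the factors as $r$th syzygies. Choose an uncountable
regular cardinal $\theta$ so large that the tuple consisting of $A$, the
resolution of $X$, and all these data belongs to $H(\theta)$, the set of
sets of hereditary cardinality less than $\theta$. Fix a well-ordering
$<$ of $H(\theta)$. By a \emph{model} we mean an elementary submodel of
$(H(\theta),\in,<)$ having this tuple as an element. The well-ordering
provides definable Skolem functions, so an intersection of models is a
model.

Let $N$ be a model. The relations over $A$ among finitely many elements
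of $A\cap N$ form a finitely generated module, by coherence. By
elementarity, this module has generators with entries in $A\cap N$. The
equational criterion now shows that $A$ is flat over $A\cap N$. For an
$A$-module $M\in N$, put
\[
 M_N=A\otimes_{A\cap N}(M\cap N).
\]
By elementarity and flatness, this operation preserves the exactness of
sequences that belong to $N$. A free module $M\in N$ has a basis
$B\in N$, and then $M_N$ is free on $B\cap N$.

Let $\bN=(N_1,\ldots,N_m)$ be a finite, possibly empty, family of models,
each having $M$ as an element. Form the alternating complex
\[
 C_\bN(M):\quad\cdots\longrightarrow\bigoplus_{i<j}M_{N_i\cap N_j}
 \longrightarrow\bigoplus_iM_{N_i}\longrightarrow M,
\]
in homological degrees $m,\ldots,0$. Its zeroth homology is $M/M[\bN]$,
where $M[\bN]$ is the submodule generated by $M\cap\bigcup_iN_i$. Suppose
that $M$ is free, and choose a basis $B$ belonging to all the $N_i$. Then
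$C_\bN(M)$ is the direct sum over $v\in B$ of the augmented chain
complexes of the simplices on the sets $\{i:v\in N_i\}$. Its homology is
therefore concentrated in degree zero, where it is free on
$B\setminus\bigcup_iN_i$.

\begin{lemma}\label{lem:quotients}
Let $\bN$ be a finite family of models, and put $Q_j=K_j/K_j[\bN]$. For
$j\geq d$ the sequence
\begin{equation}\label{eq:quotients}
 0\longrightarrow Q_{j+1}\longrightarrow F_j/F_j[\bN]\longrightarrow Q_j
 \longrightarrow0
\end{equation}
is exact, and $Q_{2d}$ is flat. If $A$ is a flat limit of Noetherian
rings, then $Q_d$ is flat.
\end{lemma}

\begin{proof}
Let $\bN$ have $m$ members, let $W$ be a nonzero module of finite flat
dimension, and put
$h_q^\bN(M)=H_q(W\otimes_A^{\mathbf L}C_\bN(M))$. These groups have long
exact sequences for short exact sequences belonging to all the $N_i$.
They vanish for $q>m+\fd_AW$, and for all $q>0$ when $M$ is free. Fix
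$r>m+\fd_AW$. Dimension shifting gives $h_q^\bN(M)=0$ for all $q>0$
whenever $M$ is exhibited as an $r$th syzygy by a sequence belonging to
all the $N_i$. The same holds for every subfamily of $\bN$.

Let $L$ be the module fixed above for this $r$, with its filtration
$(L_\gamma)$. For a model $N$, filter $L_N$ by the submodules
$A\otimes_{A\cap N}(L_\gamma\cap N)$. If $\gamma\in N$, the factor at
$\gamma$ is $(L_{\gamma+1}/L_\gamma)_N$. If $\gamma\notin N$, the factor
is zero, since $\gamma$ is definable from the filtration and any element
of $L_{\gamma+1}\setminus L_\gamma$. Thus $C_\bN(L)$ has a filtration by
subcomplexes with factors $C_{\bN(\gamma)}(L_{\gamma+1}/L_\gamma)$, where
$\bN(\gamma)$ consists of those $N_i$ that contain $\gamma$. By the first
paragraph and transfinite induction, $h_q^\bN(L)=0$ for $q>0$. Passing to
a direct summand, we obtain
\begin{equation}\label{eq:vanishing}
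 h_q^\bN(K_d)=0\qquad(q>0).
\end{equation}

Take $W=A$. Then $C_\bN(K_d)$ has no homology in positive degrees, and by
dimension shifting neither has $C_\bN(K_j)$ for $j\geq d$. This proves
the exactness of \eqref{eq:quotients}. These sequences form a free
resolution of $Q_d$ of finite length. Hence $\fd_AQ_d\leq d$, and
$Q_{2d}$ is flat.

For general $W$ of finite flat dimension, \eqref{eq:vanishing} now says
that $\Tor_q^A(W,Q_d)=0$ for $q>0$. Let $A$ be a flat limit of Noetherian
rings $A_\lambda$, and suppose that $q=\fd_AQ_d\geq1$. The functor
$\Tor_q^A(-,Q_d)$ is left exact, so it vanishes on all submodules of
modules of finite flat dimension. For a prime $\pp$ of $A_\lambda$, the
module $A_\lambda/\pp$ embeds in the quotient of $(A_\lambda)_\pp$ by a
maximal regular sequence, and this quotient has finite flat dimension.
Tensoring with $A$, we conclude that $\Tor_q^A(A/\pp A,Q_d)=0$. Prime
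filtrations over the $A_\lambda$ then give $\Tor_q^A(A/I,Q_d)=0$ for every
finitely generated ideal $I$. This contradicts $\fd_AQ_d=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
We may assume that $d=\FID(A)$ is finite and keep the notation above. Put
$e=d$ if $A$ is a flat limit of Noetherian rings, and $e=2d$ otherwise.
For a finite family $\bN$ of models and a further model $N$, put
\[
 G(\bN,N)=K_e[\bN,N]/K_e[\bN].
\]
By Lemma~\ref{lem:quotients}, this is the kernel of a surjection between
flat modules, so it is flat. We prove that $\pd_AG(\bN,N)\leq1$ by
induction on $|N|$, for all $\bN$ simultaneously.

Comparing the sequences \eqref{eq:quotients} for $\bN$ and for $(\bN,N)$
gives an exact sequence
\[
 0\longrightarrow K_{e+1}[\bN,N]/K_{e+1}[\bN]\longrightarrow
 F_e[\bN,N]/F_e[\bN]\longrightarrow G(\bN,N)\longrightarrow0
\]
whose middle term is free. If $N$ is countable, all three terms are
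countably generated. Then $G(\bN,N)$ is flat and countably presented.
It is therefore the direct limit of a sequence of finite free modules,
and has projective dimension at most $1$.

If $N$ is uncountable, enumerate it in order type $|N|$ and let
$N^\gamma$ be the smallest model containing the first $\gamma$ elements.
This is a continuous chain of models of smaller cardinality, with union
$N$. The module $G(\bN,N)$ has a filtration with factors $G(\bN,N^0)$ and
$G((\bN,N^\gamma),N^{\gamma+1})$. The induction hypothesis applies to
each factor, and so $\pd_AG(\bN,N)\leq1$.

Finally, take $\bN$ empty and $N=H(\theta)$. Then $G(\bN,N)=K_e$. Hence
$\pd_AK_e\leq1$ and $\pd_AX\leq e+1$, as required.
\end{proof}

\end{document}
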